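\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title[One Entropy and One Rarefaction Wave]{Uniqueness under a Single Entropy
Condition by Comparison with One Rarefaction Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a scalar conservation law with strictly convex flux in one space dimension,
one strictly convex entropy singles out a unique bounded weak solution. The
proofs of Panov, of De Lellis, Otto and Westdickenberg, and of Cao and Chen pass
through the theory of Hamilton--Jacobi equations. The proof of Krupa and Vasseur
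uses relative entropy with shifted shocks, and assumes strong traces. We give a
short proof which leads from the entropy inequality straight to
Ole\u{\i}nik's condition E. The solution is compared with one centered
rarefaction wave, on a triangle, by means of one explicit test function. No
viscosity solutions, shifts, traces or approximate solutions are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{cl}
\begin{cases}
u_t+(A(u))_x=0, & x\in\R,\ t>0,\\
u(x,0)=u^0(x),
\end{cases}
\end{equation}
where $u^0\in L^\infty(\R)$ and the flux $A\in C^2(\R)$ is strictly convex, in
the sense that $A'$ is strictly increasing. All solutions in this paper are
bounded: by a \emph{weak solution} we mean a function
$u\in L^\infty(\R\times[0,\infty))$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\R[\phi_t\,u+\phi_x\,A(u)]\,dx\,dt
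+\int_\R\phi(x,0)u^0(x)\,dx=0
\end{equation}
whenever $\phi$ is Lipschitz with compact support in $\R\times[0,\infty)$.

Two functions $\eta,q\in C^1(\R)$ with $q'=\eta'A'$ form an \emph{entropy pair}.
We call $u$ \emph{entropic} for $\eta$ when
\begin{equation}\label{ent}
\partial_t\eta(u)+\partial_xq(u)\le0
\qquad\text{in }\mathcal D'(\R\times(0,\infty)).
\end{equation}
Kruzhkov's uniqueness theorem \cite{Kr} asks for this inequality for all convex
$\eta$. Ole\u{\i}nik's theorem \cite{Ol} asks instead for \emph{condition E}:
for some constant $C>0$,
\begin{equation}\label{E}
u(x+z,t)-u(x,t)\le\frac{C}{t}\,z
\qquad\text{for all $t>0$, a.e.\ $z>0$ and a.e.\ $x\in\R$.}
\end{equation}

Panov \cite{Pa} discovered that one strictly convex entropy suffices. His
argument, as described in \cite{CC,KV}, relies on the Hamilton--Jacobi equation
$U_t+A(U_x)=0$ satisfied by a primitive $U$ of $u$. De Lellis, Otto and
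Westdickenberg \cite{DOW} gave another proof. They show that $U$ is a viscosity
solution, by estimating averages over small sets which shrink to a point where a
smooth function touches $U$. They conclude by the uniqueness of viscosity
solutions and their correspondence with entropy solutions. Lamy and Otto
\cite{LO} made this method quantitative for Burgers' equation, and Cao and Chen
\cite{CC} extended it to general convex fluxes. The papers \cite{DOW,CC} also
treat unbounded solutions and certain measures on the right-hand side of
\eqref{ent}, which we do not consider.

Krupa and Vasseur \cite{KV} took a different route, based on the \emph{relative
entropy} of Dafermos \cite{Da} and DiPerna \cite{Di},
\[
\eta(a|b)\coloneqq\eta(a)-\eta(b)-\eta'(b)(a-b).
\]
They obtain \eqref{E} by approximating $u$ with nondecreasing classical
solutions separated by many shocks. The shocks are moved along Filippov flows,
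and their collisions are handled by induction. This requires $u$ to have strong
traces on Lipschitz curves.

We prove their theorem, without the trace assumption. As usual, $u(\cdot,t)$
refers to the representative of $u$ which is weakly-$*$ continuous in time (see
Section~\ref{sec:prelim}).

\begin{theorem}[Main theorem]\label{main}
Let $A\in C^2(\R)$ be strictly convex, and let
$u\in L^\infty(\R\times[0,\infty))$ be a weak solution of \eqref{cl} with data
$u^0\in L^\infty(\R)$. Suppose that $u$ is entropic for one strictly convex
$\eta\in C^1(\R)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $t>0$, and all $x_1<x_2$ outside a null set depending on $t$,
\begin{equation}\label{sharp}
A'(u(x_2,t))-A'(u(x_1,t))\le\frac{x_2-x_1}{t}.
\end{equation}
No other weak solution with data $u^0$ has this property.
\item If $A''>0$, then $u$ satisfies \eqref{E}, and no other weak solution with
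data $u^0$ does.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) contains the main theorem of \cite{KV}, where strict convexity is used
in the sense $A''>0$. That reading is necessary for \eqref{E}: the rarefaction
wave $(x/t)^{1/3}$ of the flux $u^4/4$ violates it. Part (a) gives the correct
statement for such fluxes; for this form of Ole\u{\i}nik's condition, see Hoff
\cite{Ho}.
\end{remark}

Here is the idea. Let $\bar u$ be a centered rarefaction wave and let $W$ be a
primitive of $\bar u-u$. Convexity of $A$ makes $W$ nondecreasing along the
characteristics of $\bar u$. Hence, if $W(\cdot,T)$ is below a level $c$ at two
points, then $w=(W-c)_+$ vanishes on the two characteristics which join these
points to the center of the wave. Testing \eqref{ent} with $(T-t)w$ on the
enclosed triangle gives $\iint w\,\eta(u|\bar u)\le0$, and so $w=0$. Thus
$W(\cdot,T)$ attains its maximum over an interval at an endpoint. In other
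words, $u(\cdot,T)$ never crosses a rarefaction wave from below, which is
\eqref{sharp}.

The closest earlier argument is that of \cite{DOW}, also used in \cite{LO,CC}.
From it we take the idea of testing \eqref{ent} with the positive part of
$\zeta-U$ for a comparison function $\zeta$, and of using an inequality from
Tartar's compensated compactness method \cite{Ta} to obtain a sign. The favorable
sign of a nondecreasing solution in relative entropy estimates is classical, and
is central to \cite{KV}. Ole\u{\i}nik's inequality is read as a crossing property
in Kim \cite{Ki}. What we add is the choice of $\zeta$, the primitive of an exact
rarefaction wave, and of the domain, a triangle bounded by its characteristics.
With these choices every term has a sign. There is no error to estimate and no
set to shrink, and the outcome is \eqref{sharp} itself, so that no
well-posedness theory has to be quoted. Since we use a primitive of $u$, the
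argument is a scalar one. We make no claim about systems, which are the
motivation of \cite{KV}.

Section~\ref{sec:prelim} collects four standard facts. We construct the weight
$w$ in Section~\ref{sec:weight} and show that it vanishes in
Section~\ref{sec:prop}, the only place where \eqref{ent} is used.
Section~\ref{sec:end} deduces Theorem~\ref{main}. To keep the paper
self-contained, the appendix proves Ole\u{\i}nik's uniqueness theorem.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Primitive of a weak solution]\label{prim}
If $u$ is a weak solution of \eqref{cl}, there is a Lipschitz function $U$ on
$\R\times[0,\infty)$ with
\[
U_x=u,\quad U_t=-A(u)\quad\text{a.e.},\qquad U(x,0)=\int_0^xu^0(y)\,dy.
\]
\end{lemma}

\begin{proof}
The bounded field $(u,-A(u))$ is curl free in the open half plane. It is
therefore the gradient of a Lipschitz function $U$, which extends to $t=0$ and
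which we normalize by $U(0,0)=0$. For smooth $\phi$, integration by parts turns
\eqref{weak} into $\int[\phi_x(x,0)U(x,0)+\phi(x,0)u^0(x)]\,dx=0$. Thus
$\partial_xU(\cdot,0)=u^0$.
\end{proof}

After changing $u$ on a null set, we have $u(x,t)=U_x(x,t)$ wherever this
partial derivative exists, hence for every $t$ and almost every $x$. This is the
weakly-$*$ continuous representative of $u$.

Let $g$ be the inverse of $A'$. It is continuous and strictly increasing on the
open interval $A'(\R)$. The \emph{rarefaction wave} centered at the origin is
\[
\bar u(x,t)\coloneqq g(x/t)\qquad\text{on the open sector }
S\coloneqq\{(x,t):t>0,\ x/t\in A'(\R)\}.
\]

\begin{lemma}[Properties of the rarefaction wave]\label{rare}
The function $\bar U\coloneqq x\bar u-tA(\bar u)$ is $C^1$ on $S$, with
$\bar U_x=\bar u$ and $\bar U_t=-A(\bar u)$. For every entropy pair,
\begin{equation}\label{enteq}
\partial_t\eta(\bar u)+\partial_xq(\bar u)=0\qquad\text{in }\mathcal D'(S).
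\end{equation}
\end{lemma}

\begin{proof}
If $A''>0$, this is the chain rule. In general, put
$G\coloneqq(A'\eta-q)\circ g$. Since $(A'\eta-q)'=A''\eta$, the substitution
$\xi=A'(a)$ gives
\[
G(\xi_2)-G(\xi_1)=\int_{g(\xi_1)}^{g(\xi_2)}\eta(a)A''(a)\,da
=\int_{\xi_1}^{\xi_2}\eta(g(\xi))\,d\xi .
\]
So $G'=\eta\circ g$, and $\Phi\coloneqq tG(x/t)$ is $C^1$ with
$\Phi_x=\eta(\bar u)$ and $\Phi_t=-q(\bar u)$. This proves \eqref{enteq}. For the
pair $(\eta,q)=(\mathrm{id},A)$ we have $\Phi=\bar U$.
\end{proof}

The next inequality goes back to \cite{Ta}. The same symmetrization appears in
\cite[Lemma~3.2]{KV}.

\begin{lemma}[Tartar's inequality]\label{tartar}
If $(\eta,q)$ is an entropy pair with $\eta$ convex, then for all $a,b\in\R$,
\[
(A(a)-A(b))(\eta(a)-\eta(b))\le(a-b)(q(a)-q(b)).
\]
\end{lemma}

\begin{proof}
The right-hand side minus the left-hand side equals
\[
\frac12\int_b^a\!\!\int_b^a(A'(r)-A'(s))(\eta'(r)-\eta'(s))\,dr\,ds,
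\]
and both $A'$ and $\eta'$ are nondecreasing.
\end{proof}

The last fact is a form of the classical uniqueness theorem \cite{Ol,Ho}. It is
proved in the appendix.

\begin{lemma}[Ole\u{\i}nik's uniqueness theorem]\label{uniq}
Let $u,v$ be weak solutions of \eqref{cl} with the same data. Suppose that, for
some $K>0$ and almost every $t>0$, the distributions $\partial_xA'(u(\cdot,t))$
and $\partial_xA'(v(\cdot,t))$ are at most $K/t$. Then $u=v$ almost everywhere.
\end{lemma}

\section{Construction of the weight}\label{sec:weight}

Let $u$ be a weak solution. Fix two points $(x_1,T),(x_2,T)\in S$ with
$x_1<x_2$, and let $\Delta$ be the closed triangle with vertices $(0,0)$,
$(x_1,T)$ and $(x_2,T)$. Then $\Delta\setminus\{(0,0)\}\subset S$, and $\bar u$
is bounded there. So $\bar U$, extended by $\bar U(0,0)=0$, is Lipschitz on
$\Delta$. Define
\[
W\coloneqq\bar U-U\quad\text{on }\Delta,\qquad
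m\coloneqq\max\{W(x_1,T),W(x_2,T)\}.
\]

\begin{proposition}[The weight]\label{weight}
For $c>m$, the function $w\coloneqq(W-c)_+$ is Lipschitz on $\Delta$ and vanishes
near the two closed sides of $\Delta$ which meet at the origin. Almost everywhere
in $\Delta$,
\begin{equation}\label{grad}
w_x=(\bar u-u)\,\mathbf 1_{\{w>0\}},\qquad
w_t=(A(u)-A(\bar u))\,\mathbf 1_{\{w>0\}}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{prim} and~\ref{rare}, $W$ is Lipschitz with $W_x=\bar u-u$ and
$W_t=A(u)-A(\bar u)$. This gives \eqref{grad}. Since $x/t=A'(\bar u)$ and $A$ is
convex,
\[
W_t+\frac xt\,W_x=A(u)-A(\bar u)-A'(\bar u)(u-\bar u)\ge0
\qquad\text{a.e.\ in }\Delta .
\]
By Fubini's theorem, $t\mapsto W(\xi t,t)$ is nondecreasing on $[0,T]$ for almost
every $\xi\in[x_1/T,x_2/T]$, and then for every such $\xi$ by continuity. Taking
$\xi=x_1/T$ and $\xi=x_2/T$, we get $W\le m<c$ on the two sides.
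\end{proof}

\section{Main proposition}\label{sec:prop}

We keep the notation of Section~\ref{sec:weight}.

\begin{proposition}[Main proposition]\label{mainprop}
If $u$ is entropic for a strictly convex $\eta\in C^1(\R)$, then $W\le m$ on
$\Delta$.
\end{proposition}

\begin{proof}
Let $c>m$ and $w=(W-c)_+$. It suffices to show that $w=0$.

Let $\phi\coloneqq(T-t)w$ on $\Delta$ and $\phi\coloneqq0$ elsewhere. By
Proposition~\ref{weight}, $\phi$ is nonnegative and Lipschitz, with compact
support in $S$. By mollification, it is an admissible test function in
\eqref{ent} and in \eqref{enteq}. Subtracting the two relations, we obtain
\[
\iint_\Delta w\,(\eta(u)-\eta(\bar u))\,dx\,dt
\le\iint_\Delta(T-t)\Big[w_t\,(\eta(u)-\eta(\bar u))
+w_x\,(q(u)-q(\bar u))\Big]\,dx\,dt .
\]
The bracket is nonpositive, by \eqref{grad} and Lemma~\ref{tartar} with $a=u$ and
$b=\bar u$. Therefore
\begin{equation}\label{first}
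\iint_\Delta w\,(\eta(u)-\eta(\bar u))\,dx\,dt\le0 .
\end{equation}

Next, \eqref{grad} gives $w\,(\bar u-u)=\frac12(w^2)_x$. On each horizontal
section of $\Delta$, the function $\eta'(\bar u)$ is continuous and
nondecreasing, and $w$ vanishes at both ends. Integrating by parts on the
section, in the sense of Stieltjes, we find for almost every $t\in(0,T)$
\begin{equation}\label{second}
\int w\,\eta'(\bar u)(\bar u-u)\,dx=-\frac12\int w^2\,d\big[\eta'(\bar u)\big]\le0 .
\end{equation}

Integrate \eqref{second} in time and add \eqref{first}. The result is
\[
\iint_\Delta w\,\eta(u|\bar u)\,dx\,dt\le0 .
\]
By strict convexity, $\eta(a|b)>0$ whenever $a\ne b$. Hence
$(w^2)_x=2w\,(\bar u-u)=0$ almost everywhere in $\Delta$. As $w$ is Lipschitz and
vanishes on the left side of $\Delta$, it vanishes identically.
\end{proof}

\section{From the main proposition to the main theorem}\label{sec:end}

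\begin{proof}[Proof of Theorem~\ref{main}]
(a) Fix $T>0$. Let $x_1<x_2$ be points where $U(\cdot,T)$ is differentiable, and
write $u_i\coloneqq u(x_i,T)=U_x(x_i,T)$. If \eqref{sharp} fails at these points,
then
\[
x_2-TA'(u_2)<x_1-TA'(u_1).
\]
After a translation in $x$, we may assume that $0$ lies strictly between these
two numbers, that is,
\[
A'(u_1)<\frac{x_1}{T}<\frac{x_2}{T}<A'(u_2).
\]
Then $(x_1,T)$ and $(x_2,T)$ belong to $S$, and the function $W$ of
Section~\ref{sec:weight} satisfies
\[
W_x(x_1,T)=g(x_1/T)-u_1>0,\qquad W_x(x_2,T)=g(x_2/T)-u_2<0 .
\]
So the maximum of $W(\cdot,T)$ over $[x_1,x_2]$ is attained at neither endpoint,
contrary to Proposition~\ref{mainprop}. This proves \eqref{sharp}. Uniqueness is
Lemma~\ref{uniq} with $K=1$.

(b) If $A''>0$, then \eqref{sharp} and the mean value theorem give \eqref{E}
with $C=1/\min_{|a|\le\|u\|_\infty}A''(a)$. Let $v$ be a weak solution with data
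$u^0$ which satisfies \eqref{E} with a constant $C'$. Since $A'$ is increasing,
the mean value theorem gives
\[
\partial_xA'(v(\cdot,t))\le\frac{C'}{t}\max_{|a|\le\|v\|_\infty}A''(a).
\]
Thus $v=u$ by Lemma~\ref{uniq}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{uniq}}

The argument is a variant of the classical uniqueness proof for semiconcave
solutions of Hamilton--Jacobi equations; compare \cite[Section~3.3.3]{Ev}.

Let $U,V$ be the primitives of $u,v$ given by Lemma~\ref{prim}, and let
$Z\coloneqq U-V$. Then $Z(\cdot,0)=0$, so $|Z|\le Mt$ for some constant $M$. By
convexity,
\[
Z_t+A'(v)Z_x=-\big[A(u)-A(v)-A'(v)(u-v)\big]\le0\qquad\text{a.e.}
\]
Hence $\rho\coloneqq e^{-|x|}(Z_+)^{K+1}$ satisfies
$\rho_t+A'(v)\rho_x\le s\rho$ almost everywhere, where
$s\coloneqq\|A'(v)\|_\infty$. On bounded time intervals, $\rho$ and its first
derivatives are $O(e^{-|x|})$. So $I(t)\coloneqq\int_\R\rho(x,t)\,dx$ is locally
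Lipschitz. Moreover, by density, the inequality $\partial_xA'(v)\le K/t$ may be
tested with the nonnegative function $\rho(\cdot,t)\in W^{1,1}(\R)$. For almost
every $t$, this gives
\[
I'(t)\le sI(t)-\int_\R A'(v)\rho_x\,dx\le\Big(s+\frac Kt\Big)I(t).
\]
Thus $t^{-K}e^{-st}I(t)$ is nonincreasing on $(0,\infty)$. It lies between $0$
and $2M^{K+1}t$, so it is identically zero. This means that $U\le V$. By
symmetry $U=V$, and therefore $u=v$. \qed

\begin{thebibliography}{99}

\bibitem{CC} G.~Cao and G.-Q.~G. Chen,
Minimal entropy conditions for scalar conservation laws with general convex
fluxes, \emph{Quart. Appl. Math.} 81 (2023); arXiv:2212.11430.

\bibitem{Da} C.~M. Dafermos,
The second law of thermodynamics and stability,
\emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DOW} C.~De Lellis, F.~Otto and M.~Westdickenberg,
Minimal entropy conditions for Burgers equation,
\emph{Quart. Appl. Math.} 62 (2004), 687--700.

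\bibitem{Di} R.~J. DiPerna,
Uniqueness of solutions to hyperbolic conservation laws,
\emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{Ev} L.~C. Evans,
\emph{Partial Differential Equations}, second edition,
American Mathematical Society, 2010.

\bibitem{Ho} D.~Hoff,
The sharp form of Ole\u{\i}nik's entropy condition in several space variables,
\emph{Trans. Amer. Math. Soc.} 276 (1983), 707--714.

\bibitem{Ki} Y.-J. Kim,
A geometric one-sided inequality for zero-viscosity limits,
preprint, 2013.

\bibitem{KV} S.~G. Krupa and A.~F. Vasseur,
On uniqueness of solutions to conservation laws verifying a single entropy
condition, \emph{J. Hyperbolic Differ. Equ.} 16 (2019), 157--191;
arXiv:1709.05610.

\bibitem{Kr} S.~N. Kruzhkov,
First order quasilinear equations in several independent variables,
\emph{Mat. Sb.} 81(123) (1970), 228--255.

\bibitem{LO} X.~Lamy and F.~Otto,
On the regularity of weak solutions to Burgers' equation with finite entropy
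production, \emph{Calc. Var. Partial Differential Equations} 57 (2018);
arXiv:1704.07633.

\bibitem{Ol} O.~A. Ole\u{\i}nik,
Discontinuous solutions of non-linear differential equations,
\emph{Uspekhi Mat. Nauk} 12 (1957), no.~3, 3--73.

\bibitem{Pa} E.~Yu. Panov,
Uniqueness of the solution of the Cauchy problem for a first order quasilinear
equation with one admissible strictly convex entropy,
\emph{Mat. Zametki} 55 (1994), no.~5, 116--129; English translation in
\emph{Math. Notes} 55 (1994), 517--525.

\bibitem{Ta} L.~Tartar,
Compensated compactness and applications to partial differential equations,
in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium, Vol.~IV},
Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
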